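\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\rig}{\operatorname{rig}}
\newcommand{\free}{\operatorname{free}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{\textbf{Sets on which analytic functions can be stationary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function in the Hardy space $H^1$ is stationary on a subset $E$ of the unit circle if it agrees on $E$ with an absolutely continuous function whose derivative vanishes on $E$. In 1984, Havin, J\"oricke and Makarov asked for a description of the sets on which only constants are stationary. We give a necessary and sufficient condition, valid for all measurable sets. A conformal metric of constant curvature attached to $E$ divides the set into two parts. On one of them the derivative of the absolutely continuous function must be the angular derivative of the analytic one, and on the other it can be prescribed at will. We estimate the metric from both sides in terms of Beurling--Carleson entropy. As applications, we show that the class of sets in question is not bi-Lipschitz invariant, and we determine when the weakly closed algebra generated by a model Jordan operator contains the inverse of the operator.
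\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Let $\D$ be the unit disk and $\T$ the unit circle. A function in the Hardy space $H^1$ which is constant on a subset of $\T$ of positive measure is constant everywhere. This paper concerns a version of that theorem in which the function is only assumed to have zero derivative on the set. A function $f\in H^1$ is called \textit{stationary} on a measurable set $E\subset\T$ if there is an absolutely continuous function $\psi$ on $\T$ such that
\[
f=\psi \quad\text{and}\quad \psi'=0 \qquad \text{almost everywhere on } E.
\]
The set $E$ belongs to the \textit{class $(S)$} if every $f\in H^1$ which is stationary on $E$ is constant. Two cases are immediate.

\begin{enumerate}[(i)]
\item A set of measure zero is not in $(S)$.
\item An arc is in $(S)$, since $\psi$ is then constant on it.
\end{enumerate}

For a nowhere dense set of positive measure the matter is less clear. Privalov's theorem says that an analytic function with non-tangential limit zero on a set of positive measure vanishes identically. But we cannot apply it to $f'$, because $\psi'$ need not be the non-tangential limit of $f'$.

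\subsection{Earlier work and our main result}

The problem of describing the class $(S)$ was posed by Havin, J\"oricke and Makarov in \cite{HJM}. It is connected with uniqueness theorems for convolution operators (see \cite{JH}) and with algebras generated by Jordan operators. The closest earlier results known to us are the following.

\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item A closed set is a \textit{Beurling--Carleson set} if its complementary arcs $\ell$ satisfy $\sum_\ell|\ell|\log(1/|\ell|)<\infty$. If $E$ contains such a set of positive measure, then $E\in(S)$. See \cite{HJM}, and \cite{HJ,JH,Kh} for the surrounding theory.
\item Not all sets of positive measure are in $(S)$. Bishop constructed in \cite{Bi} a non-constant function in the disk algebra which is stationary on a set of positive measure.
\end{enumerate}

We know of no earlier condition which is both necessary and sufficient. To state ours, we use Liouville's equation
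\begin{equation}\label{liouville}
\Delta s=4e^{2s}\quad\text{in }\D,
\end{equation}
which says that the metric $e^s|dz|$ has curvature $-4$. Its largest solution
\[
\lambda(z):=\log\frac1{1-|z|^2}
\]
corresponds to the Poincar\'e metric. Let $s_N$ be the bounded solution whose boundary values are $N$ on $E$ and $0$ on $\T\setminus E$. These solutions increase with $N$, and we put
\[
s_E:=\lim_{N\to\infty}s_N,\qquad u_E:=\lambda-s_E\geq0 .
\]
We define the \textit{rigid part} and the \textit{free part} of $E$ by
\[
\rig(E):=\Big\{\zeta\in E:\sup_{0<r<1}u_E(r\zeta)<\infty\Big\},\qquad \free(E):=E\setminus\rig(E).
\]
Thus a point of $E$ is rigid if $e^{s_E}|dz|$ is comparable to the Poincar\'e metric along the radius ending there.

\begin{thmA}
Let $E\subset\T$ be a measurable set of positive measure.
\begin{enumerate}[(a)]
\item If $f\in H^1$ agrees almost everywhere on $E$ with an absolutely continuous function $\psi$, then $f'$ has the non-tangential limit $\psi'(\zeta)$ at almost every $\zeta\in\rig(E)$.
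\item For every $k\in L^1(\free(E))$ and $\epsilon>0$ there are $f\in H^\infty$ with $\|f\|_\infty\leq\epsilon$ and an absolutely continuous $\psi$ such that $f=\psi$ almost everywhere on $E$ and $\psi'=k$ almost everywhere on $\free(E)$.
\end{enumerate}
Consequently,
\[
E\in(S)\quad\text{if and only if}\quad|\rig(E)|>0,
\]
and the class $(S)$ does not change if $H^1$ is replaced by $H^\infty$ in its definition.
\end{thmA}

The function $u_E$ can be estimated without solving \eqref{liouville}. Let $\omega_z$ be the harmonic measure at $z\in\D$. For a non-empty closed set $K\subset\T$ with complementary arcs $\ell$, put
\[
\Ent_z(K):=\sum_\ell\omega_z(\ell)\log\frac1{\omega_z(\ell)} .
\]
For $\theta>0$ we define
\[
D_\theta(z):=\sup_K\big\{\omega_z(K)\lambda(z)-\theta\Ent_z(K)\big\},
\]
where $K$ runs over the non-empty closed sets with $|K\cap E|=0$. A one-point set shows that $D_\theta\geq0$. The quantity is large when the complement of $E$ contains a Beurling--Carleson set which, seen from $z$, has much measure and little entropy.

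\begin{thmB}
For every measurable set $E\subset\T$ we have, throughout $\D$,
\[
u_E\leq D_\theta+C_\theta\quad\text{if }0<\theta<1,\qquad\qquad
u_E\geq\theta^{-1}D_\theta-C_\theta\quad\text{if }\theta>1,
\]
where $C_\theta$ depends only on $\theta$. Hence $E\in(S)$ if, for some $\theta<1$, the function $D_\theta$ is radially bounded at each point of a subset of $E$ of positive measure. If $E\in(S)$, then this holds for every $\theta>1$.
\end{thmB}

\subsection{Application I: changes of variable}

The sufficient condition in (iii) is preserved by bi-Lipschitz homeomorphisms of the circle. No condition with this property can describe $(S)$, even among closed sets.

\begin{thmC}
For every $\Lambda>1$ there are a closed set $E\in(S)$ and a $\Lambda$-bi-Lipschitz homeomorphism $h$ of $\T$ such that $h(E)\notin(S)$. In particular, $E$ contains no Beurling--Carleson set of positive measure.
\end{thmC}

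\subsection{Application II: algebras of Jordan operators}

Let $A\subset B\subset\T$ be measurable sets with $0<|B|<1$. On $L^2(B)\oplus L^2(A)$ consider the operator
\[
T(x,y)=(\xi x+y,\ \xi y),
\]
where $\xi$ is the coordinate function. It is the sum of a unitary operator and a commuting operator with square zero. Let $\mathcal W(T)$ be the closure of the polynomials in $T$ in the weak operator topology. The link between such algebras and stationary functions comes from \cite{HJM}. Theorem A turns it into a criterion.

\begin{corD}
We have $T^{-1}\in\mathcal W(T)$ if and only if $\rig(\T\setminus A)\setminus B$ has positive measure.
\end{corD}

\subsection{A comment on the scope of the results}

The exact criterion is the one in Theorem A. The two conditions in Theorem B approach it from either side. The dividing value $\theta=1$ cannot be moved (Remark \ref{sharp}), but we make no claim about $D_1$ itself. Also, the functions produced by Theorem A are bounded. We do not assert that they are continuous, as the function in Bishop's example is.

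\subsection{Outline of the paper}

Section \ref{metricsec} collects the properties of $s_E$. Liouville's equation has been used to study derivatives of bounded analytic functions by Heins \cite{He}, Kraus \cite{Kr} and Ivrii \cite{Iv}, and the last of these works relates it to Beurling--Carleson sets of measure zero. In Section \ref{rigidsec} we treat the rigid part, using developing maps as test functions. Section \ref{maxsec} contains the main step, a maximum principle which carries bounds from the complement of $E$ to the free part. Theorem A follows from it by duality in Section \ref{Asec}. The remaining results are proved in Sections \ref{Bsec}, \ref{Csec} and \ref{Dsec}.

\subsection{Conventions and notation}

Lebesgue measure $m$ on $\T$ has total mass one. We write $|S|=m(S)$, and $\dist$ is the distance along $\T$ in this normalization. Functions in $L^p(S)$ are extended by zero outside $S$. The Poisson kernel is $P_z=d\omega_z/dm$, and $P[g](z)=\int g\,d\omega_z$. For functions on $\T$ we put $\dot\psi(e^{it})=\frac{d}{dt}\psi(e^{it})$ and $\psi'(\xi)=\dot\psi(\xi)/(i\xi)$. The operator
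\[
L:=\tfrac14(1-|z|^2)^2\Delta
\]
commutes with automorphisms of $\D$ and satisfies $L\lambda=1$. Once $E$ is fixed, we write $A=\T\setminus E$, $s=s_E$ and $u=u_E$. The letters $c$ and $C$ denote positive constants which may change between occurrences.

\section{The metric of a set}\label{metricsec}

\subsection{Construction and comparison}

Let $\mathcal G$ be the Green operator of $-\Delta$ in $\D$, so that $\mathcal G[4]=1-|z|^2$. For $N\geq0$, the map $t\mapsto\mathcal G[4\exp(2P[N1_E]-2t)]$ is continuous and compact on the set of $t\in C(\overline\D)$ with $0\leq t\leq e^{2N}$, and it preserves this set. Schauder's theorem gives a fixed point $t$. Then $s_N=P[N1_E]-t$ is a smooth solution of \eqref{liouville}, and
\begin{equation}\label{sN}
P[N1_E]-e^{2N}(1-|z|^2)\leq s_N\leq P[N1_E].
\end{equation}

By a \textit{subsolution} we mean a continuous function $v:\D\to[-\infty,\infty)$ which is smooth and satisfies $\Delta v\geq4e^{2v}$ where it is finite. Subtracting a non-negative harmonic function from a subsolution gives a subsolution. A subsolution minus a solution has no positive maximum, since its Laplacian would be positive there. Together with \eqref{sN}, this shows that $s_N$ increases with $N$ and that $-1\leq s_N\leq\lambda$. By interior elliptic estimates the limit $s$ solves \eqref{liouville}. Hence
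\begin{equation}\label{ueq}
0\leq u\leq\lambda+1,\qquad Lu=1-e^{-2u}.
\end{equation}

\begin{lemma}\label{comparison}
If $v$ is a subsolution and $v\leq P[\gamma]$ for some non-negative $\gamma\in L^1(E)$, then $v\leq s$.
\end{lemma}

\begin{proof}
The subsolution $v_N=v-P[(\gamma-N)^+]$ is at most $P[N1_E]$. By \eqref{sN} we have $v_N-s_N\leq e^{2N}(1-|z|^2)$. The difference has no positive maximum, so $v_N\leq s_N$. Now let $N\to\infty$.
\end{proof}

\subsection{Three estimates}

\begin{lemma}\label{harnack}
We have $(1-|z|^2)|\nabla u(z)|\leq C(1+u(z))$ with an absolute constant $C$. In particular, $u$ is bounded in every Stolz angle with vertex in $\rig(E)$.
\end{lemma}

\begin{proof}
We use only the conformally invariant inequalities $u\geq0$ and $0\leq Lu\leq1$, so we may take $z=0$. In the disk of radius $1/2$ write $u=h-p$, where $h\geq0$ is harmonic and $p$ is the Green potential of $\Delta u$. Since $0\leq\Delta u\leq8$ there, both $p$ and $\nabla p$ are bounded by absolute constants. Finally, $|\nabla h(0)|\leq4h(0)\leq4u(0)+C$.
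\end{proof}

\begin{lemma}\label{crude}
We have $u(z)\leq\omega_z(A)\lambda(z)+2$.
\end{lemma}

\begin{proof}
Fix $z$ and let $\varphi(w)=\frac12(w-z)/(1-\bar zw)$. The function $v=\log\big(|\varphi'|/(1-|\varphi|^2)\big)$ solves \eqref{liouville}, is at most $\lambda(z)+1$, and equals $\lambda(z)-\log2$ at $z$. Apply Lemma \ref{comparison} to $v-(\lambda(z)+1)P[1_A]$ and evaluate at $z$.
\end{proof}

\begin{remark}\label{BCremark}
This lemma and Theorem A recover example (iii). Let $G\subset E$ be a Beurling--Carleson set, so that $\gamma=1_{\T\setminus G}\log(1/\dist(\cdot,G))$ is integrable. If $\zeta\in G$, then $\gamma\geq\lambda(r)/2$ at the points of $A$ within distance $\sqrt{1-r}$ of $\zeta$. The more distant points have $\omega_{r\zeta}$-measure $O(\sqrt{1-r})$. Thus $u(r\zeta)\leq2P[\gamma](r\zeta)+C$, and almost every point of $G$ is rigid.
\end{remark}

The third estimate shows that $e^s$ controls the derivative of an analytic function, given the size of the function on $\T$ and the size of its derivative on $A$.

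\begin{lemma}\label{derivative}
If $H$ is analytic in $\D$ and $H'\in H^1$, then
\[
\log|H'|\leq s+1+P\big[\log(1+|H|^2)+1_A\log^+|H'|\big]\quad\text{in }\D.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the outer function with $|\alpha|^2=(1+|H|^2)^{-1}$ on $\T$, and put $\beta=\alpha H$. Then $\sigma:=|\alpha|^2+|\beta|^2\leq1$ in $\D$. By the Cauchy--Schwarz inequality,
\[
|\alpha^2H'|^2=|\alpha\beta'-\beta\alpha'|^2\leq|\alpha'|^2+|\beta'|^2=\Delta\sigma/4 .
\]
Therefore
\[
v:=\log|\alpha^2H'|+\sigma-1-P[1_A\log^+|H'|]
\]
is a subsolution. Since $\log|H'|\leq P[\log^+|H'|]$, we have $v\leq P[1_E\log^+|H'|]$. Lemma \ref{comparison} gives $v\leq s$, and the claim follows because $\sigma\geq0$.
\end{proof}

\section{Angular derivatives on the rigid part}\label{rigidsec}

We shall use Liouville's theorem (see \cite[Theorem 5.1]{KR}). It states that every solution of \eqref{liouville} has the form $\log\big(|\varphi'|/(1-|\varphi|^2)\big)$ for a locally univalent analytic map $\varphi:\D\to\D$, and that $\varphi$ may be postcomposed with any automorphism of $\D$.

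\begin{prop}\label{rigidprop}
Let $f\in H^1$ agree almost everywhere on $E$ with an absolutely continuous function $\psi$. Then $f'$ has the non-tangential limit $\psi'(\zeta)$ at almost every $\zeta\in\rig(E)$.
\end{prop}

\begin{proof}
Let $\zeta\in\rig(E)$ be a Lebesgue point of $\dot\psi$ and of $f-\psi$, the latter with value zero. After subtracting the same affine function from $f$ and $\psi$, we may assume that $\psi(\zeta)=\dot\psi(\zeta)=0$. The integrable function
\[
q(\xi)=|f(\xi)-\psi(\xi)|+|\dot\psi(\xi)|+\frac{|\psi(\xi)|}{|\xi-\zeta|}
\]
then has Lebesgue value zero at $\zeta$. So $P[q]$ has non-tangential limit zero there.

Fix $z$ in a Stolz angle at $\zeta$. Let $\varphi$ represent $s_N$ as in Liouville's theorem, with $\varphi(z)=0$. Then $|\varphi'(z)|=e^{s_N(z)}$, and \eqref{sN} gives $|\varphi'|\leq\exp P[N1_E]$. Thus $\varphi$ is Lipschitz on $\overline\D$, and $|\dot\varphi|\leq1$ almost everywhere on $A$. The Poisson formula and an integration by parts give
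\[
izf(z)\varphi'(z)=\int_\T f\dot\varphi P_z\,dm
=\int_A(f-\psi)\dot\varphi P_z\,dm-\int_\T\varphi\,(\dot\psi P_z+\psi\dot P_z)\,dm .
\]
We have $|\varphi|\leq1$ and $|\dot P_z(\xi)|\leq2P_z(\xi)/|\xi-z|\leq CP_z(\xi)/|\xi-\zeta|$, where $C$ depends only on the angle. Letting $N\to\infty$, we obtain
\[
|zf(z)|\leq Ce^{-s(z)}P[q](z)=C(1-|z|^2)e^{u(z)}P[q](z).
\]
By Lemma \ref{harnack}, $f(z)=o(1-|z|)$ as $z\to\zeta$ in any Stolz angle. Cauchy's estimate now shows that $f'$ has non-tangential limit zero at $\zeta$.
\end{proof}

\section{A maximum principle on the free part}\label{maxsec}

A function whose derivative is controlled by $e^s$ varies little where $u$ is large. We show that its value at a free point must therefore be approached by its values on $A$.

\begin{prop}\label{maxprop}
Let $H\in H^\infty$, and suppose that $\log|H'|\leq s+P[g]$ for some non-negative $g\in L^1(\T)$. Let $\zeta\in\free(E)$ be a point at which $H$ and $P[g]$ have finite radial limits. Put $F(z)=(z,H(z))\in\mathbb C^2$. Then for every $\epsilon>0$ the set
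\[
\{\xi\in A:|F(\xi)-F(\zeta)|<\epsilon\}
\]
has positive measure.
\end{prop}

\begin{proof}
Since $s\geq-1$, we may add a constant to $g$ and assume that
\begin{equation}\label{Fbound}
(1-|z|^2)|F'|\leq e^{P[g]-u}.
\end{equation}
Put $U=u-2P[g]$. This function is unbounded above on the radius ending at $\zeta$, and $LU=1-e^{-2u}$.

\medskip
\noindent\textit{Step 1: a chain along which $U$ grows linearly.}
Let $\mathcal B(a)$ be the closed pseudohyperbolic disk with center $a$ and radius $\delta$. By Lemma \ref{harnack} and Harnack's inequality, we can fix an absolute constant $\delta$ such that
\[
1+u\geq\tfrac34(1+u(a))\quad\text{and}\quad P[g]\leq\tfrac54P[g](a)\qquad\text{on }\mathcal B(a).
\]
Suppose that $U(a)\geq2$. Then $u(a)\geq U(a)$ and $P[g](a)\leq u(a)/2$. So on $\mathcal B(a)$ we have
\[
u\geq1,\qquad LU\geq1/2,\qquad u-P[g]\geq U(a)/8-1/4 .
\]
If $M$ is an automorphism of $\D$ with $M(0)=a$, then $U\circ M-\lambda/2$ is subharmonic for $|z|<\delta$. Hence there is $a'\in\partial\mathcal B(a)$ with $U(a')\geq U(a)+\lambda(\delta)/2$. We also have $\lambda(a')\leq\lambda(a)+C$, and \eqref{Fbound} gives $|F(a')-F(a)|\leq Ce^{-U(a)/8}$.

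We iterate this, starting from a point $z_0=r\zeta$ at which $U$ is very large. By \eqref{ueq} such a point is close to $\zeta$. The increments of $F$ are dominated by a geometric series with small sum, and so we obtain points $z_j$ with
\begin{equation}\label{chain}
U(z_j)\geq cj,\qquad\lambda(z_j)\leq\lambda(z_0)+Cj,\qquad|F(z_j)-F(\zeta)|<\epsilon/2 .
\end{equation}

\medskip
\noindent\textit{Step 2: a differential inequality.}
Let $\chi:\mathbb C^2\to[0,1]$ be smooth, equal to $1$ within distance $\epsilon/2$ of $F(\zeta)$, and equal to $0$ at distance $\epsilon$ or more. Put
\[
X=\chi\circ F,\qquad Y=XU-\sqrt\lambda-b,
\]
where $b\geq2$ is a constant to be chosen. On the open set $\{Y>0\}$ we have $u\geq U>\sqrt\lambda+b$. In particular $P[g]<u/2$ and $\lambda>1$ there. Since $F$ is analytic, \eqref{Fbound}, Lemma \ref{harnack} and Harnack's inequality give
\[
(1-|z|^2)|\nabla X|\leq Ce^{-u/2},\qquad|LX|\leq Ce^{-u},\qquad(1-|z|^2)|\nabla U|\leq C(1+u)
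\]
on this set, with $C$ independent of $b$. By the product rule,
\[
L(XU)\geq X-Ce^{-u/4}\geq X-Ce^{-(\sqrt\lambda+b)/4}\geq X-\frac1{2\sqrt\lambda},
\]
provided that $b$ is large enough. We fix such a $b$. Concavity of the square root gives $L\sqrt\lambda\leq1/(2\sqrt\lambda)$, and \eqref{ueq} gives $Y\leq X\lambda-\sqrt\lambda$. Therefore
\begin{equation}\label{Yineq}
LY\geq X-\frac1{\sqrt\lambda}\geq\frac Y\lambda\qquad\text{on }\{Y>0\}.
\end{equation}

\medskip
\noindent\textit{Step 3: circular means.}
The function $Y^+$ vanishes near the origin. By \eqref{Yineq} and Kato's inequality $\Delta Y^+\geq1_{\{Y>0\}}\Delta Y$, it satisfies $\lambda\Delta Y^+\geq Y^+\Delta\lambda$ in the sense of distributions. Let $y(r)=\int_\T Y^+(r\xi)\,dm(\xi)$. In the variable $t=\log r$ we obtain
\[
(\lambda y_t-y\lambda_t)_t=\lambda y_{tt}-y\lambda_{tt}\geq0 .
\]
As $y$ vanishes for small $r$, it follows that $\lambda y_t-y\lambda_t\geq0$. So $y(r)/\lambda(r)$ is non-decreasing. By \eqref{chain} we have $X(z_j)=1$, and $Y(z_j)>0$ for large $j$. Hence $\lim_{r\to1}y(r)/\lambda(r)>0$.

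On the other hand, Lemma \ref{crude} and $b\geq2$ show that $Y^+(z)\leq X(z)\omega_z(A)\lambda(z)$. By dominated convergence,
\[
0<\lim_{r\to1}\frac{y(r)}{\lambda(r)}\leq\lim_{r\to1}\int_\T X(r\xi)\omega_{r\xi}(A)\,dm(\xi)=\int_A\chi(F(\xi))\,dm(\xi).
\]
This proves the proposition.
\end{proof}

\section{Proof of Theorem A}\label{Asec}

Let $W$ be the Hilbert space of absolutely continuous functions $\psi$ on $\T$ with $\dot\psi\in L^2(\T)$. We regard its dual $W^*$ as a space of distributions, and note that $L^1(\T)$ embeds boundedly in it. Put
\[
\mathcal Z=\{(f,\psi)\in H^\infty\oplus W:\ f=\psi\text{ almost everywhere on }E\}.
\]

\begin{lemma}\label{duallemma}
Let $\Phi\in L^\infty(\T)$, and suppose that for some constant $C_0$ we have
\[
\Big|\int_\T\Phi\dot\psi\,dm\Big|\leq C_0\|f\|_\infty,\qquad(f,\psi)\in\mathcal Z .
\]
Then $|\Phi|\leq\|\Phi\|_{L^\infty(A)}$ almost everywhere on $\free(E)$.
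\end{lemma}

\begin{proof}
Let $H^1_0=zH^1$. For $n\geq1$, give the space $\mathcal Y=(L^1/H^1_0)\oplus W^*$ the norm $\|(x,y)\|=\|x\|+n\|y\|$. Its dual is $H^\infty\oplus W$ with the norm $\max(\|f\|_\infty,\|\psi\|_W/n)$. Each $\phi\in L^1(E)$ defines an element of $\mathcal Y$, which acts by $(f,\psi)\mapsto\int\phi(f-\psi)\,dm$. These elements form a subspace whose annihilator is $\mathcal Z$. By the Hahn--Banach theorem and the hypothesis, the element $(f,\psi)\mapsto\int\Phi\dot\psi\,dm$ of $\mathcal Y$ lies within distance $C_0$ of that subspace. Thus there is $\phi_n\in L^1(E)$ with
\[
\|\phi_n-\dot\Phi\|_{W^*}\leq\frac{C_0+1}n,\qquad\phi_n=\dot H_n+h_n,\qquad\|h_n\|_1\leq C_0+1,
\]
where $H_n$ is analytic, $H_n(0)=0$ and $H_n'\in H^1$.

The functions $\dot H_n$ are bounded in $W^*$, so the $H_n$ are bounded in $H^2$. Since $\phi_n$ vanishes on $A$, we have $|H_n'|=|h_n|$ almost everywhere there. Lemma \ref{derivative} gives
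\[
\log|H_n'|\leq s+P[g_n],\qquad g_n:=1+\log(1+|H_n|^2)+\log^+|h_n| .
\]
The non-negative functions $g_n$ are bounded in $L^2(\T)$. Along a subsequence, $H_n\to H$ weakly in $H^2$, $g_n\to g$ weakly in $L^2(\T)$, and $h_n\,dm$ converges weak-star to a measure $\nu$. Then $\log|H'|\leq s+P[g]$, and $\dot\Phi=\dot H+\nu$ as distributions. So $\Phi=H+\beta$ almost everywhere, where $\beta$ has bounded variation. In particular $H\in H^\infty$.

At almost every $\zeta\in\free(E)$, Proposition \ref{maxprop} applies, $\beta$ is continuous, and $\Phi(\zeta)=H(\zeta)+\beta(\zeta)$. At such a point $\Phi(\zeta)$ belongs to the essential range of $\Phi$ on $A$.
\end{proof}

\begin{lemma}\label{steplemma}
For every $k\in L^1(\free(E))$ and $\eta>0$ there is $(f,\psi)\in\mathcal Z$ with
\[
\|f\|_\infty\leq\eta,\qquad\int_E|\dot\psi-k|\,dm\leq\eta,\qquad\|\dot\psi\|_1\leq2\|k\|_1+\eta .
\]
\end{lemma}

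\begin{proof}
We may assume that $\|k\|_1=1$. It suffices to show that $k$ is in the $L^1$-closure of the convex and balanced set
\[
\mathcal K=\{\dot\psi+a:\ (f,\psi)\in\mathcal Z,\ \|f\|_\infty\leq\eta,\ a\in L^1(A),\ \|a\|_1\leq1\}.
\]
If it is not, then some $\Phi\in L^\infty(\T)$ satisfies $|\int\Phi k\,dm|>1$ and $|\int\Phi\kappa\,dm|\leq1$ for all $\kappa\in\mathcal K$. The second property implies that $|\Phi|\leq1$ almost everywhere on $A$, and that Lemma \ref{duallemma} applies with $C_0=1/\eta$. So $|\Phi|\leq1$ almost everywhere on $\free(E)$, which contradicts the first property.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (a) is Proposition \ref{rigidprop}. For part (b), put $k_0(\xi)=i\xi k(\xi)$ and $\eta_j=2^{-j-1}\epsilon$. Given $k_j$, apply Lemma \ref{steplemma} to $k_j$ and $\eta_j$ to obtain a pair $(f_j,\psi_j)$, and let
\[
k_{j+1}=1_{\free(E)}(k_j-\dot\psi_j).
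\]
Then $\|k_{j+1}\|_1\leq\eta_j$, so $\sum_j\|\dot\psi_j\|_1<\infty$. Since $|E|>0$, each $|\psi_j|$ is at most $\eta_j$ at some point. Hence $\psi=\sum_j\psi_j$ converges uniformly and is absolutely continuous, with $\dot\psi=k_0$ almost everywhere on $\free(E)$. The function $f=\sum_jf_j$ has norm at most $\epsilon$ in $H^\infty$ and equals $\psi$ almost everywhere on $E$.

If $|\rig(E)|>0$ and $f\in H^1$ is stationary on $E$, then $f'\equiv0$ by (a) and Privalov's theorem. If $|\rig(E)|=0$, we apply (b) with $k=-1$ and $\epsilon=1/2$. The function $z+f(z)$ is then bounded, non-constant and stationary on $E$.
\end{proof}

\section{Proof of Theorem B}\label{Bsec}

Fix $z\in\D$, and put $n=\lambda(z)$, $M(w)=(w+z)/(1+\bar zw)$ and $\tilde E=M^{-1}(E)$. We have
\begin{equation}\label{mobius}
|M'(0)|=e^{-n},\qquad|M'|\geq e^{-n}/4,\qquad\lambda\circ M\leq\lambda+n+\log4 .
\end{equation}
Since $M$ carries $m$ to $\omega_z$, the number $D_\theta(z)$ is the supremum of $n|K|-\theta\Ent_0(K)$ over the non-empty closed sets $K$ with $|K\cap\tilde E|=0$. We prove the two inequalities. The remaining assertions then follow from Theorem A.

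\subsection{The upper bound}

We build a subsolution from a Frostman measure. This way of producing functions of controlled growth is due to Khrushchev \cite{Kh}, see also \cite{HJ}. Covers up to sets of measure zero, and their relation to Beurling--Carleson subsets of a measurable set, appear in Malman's paper \cite{Ma}. Here we must carry out the construction without losing a multiplicative constant.

Let $0<\theta<1$ and $h(t)=t(n+\theta\log(1/t))$. Dyadic arcs are taken to be open, the one of generation zero being $\T\setminus\{1\}$. For $k\geq1$, start with the density $(n+\theta k\log2)1_{\tilde E}$. Go through the generations $k-1,\ldots,0$ in this order. Whenever the mass on an arc $Q$ exceeds $h(|Q|)$, multiply the density on $Q$ by the constant which reduces the mass to $h(|Q|)$. The resulting bounded density $\gamma_k$ vanishes outside $\tilde E$ and satisfies
\begin{equation}\label{frostman}
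\int_Q\gamma_k\,dm\leq h(|Q|)\qquad\text{for every dyadic arc }Q.
\end{equation}
If $\mathcal Q_k$ is the family of maximal arcs on which a reduction took place, then
\begin{equation}\label{mass}
n\geq\int_\T\gamma_k\,dm=\sum_{Q\in\mathcal Q_k}h(|Q|)+(n+\theta k\log2)\,\Big|\tilde E\setminus\bigcup\mathcal Q_k\Big| .
\end{equation}
Pass to a subsequence along which each dyadic arc is either eventually in $\mathcal Q_k$ or eventually outside it. The arcs of the first kind form a disjoint family $\mathcal Q$. By \eqref{mass}, for $k>j\geq1$ the arcs in $\mathcal Q_k$ of generation at most $j$ cover $\tilde E$ up to measure $n/(\theta j\log2)$. Hence $\mathcal Q$ covers almost all of $\tilde E$. The closed set $K=\T\setminus\bigcup\mathcal Q$ is therefore admissible, and along our subsequence
\[
\liminf_k\int_\T\gamma_k\,dm\geq\sum_{Q\in\mathcal Q}h(|Q|)=n-n|K|+\theta\Ent_0(K)\geq n-D_\theta(z).
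\]
Choose $\gamma=\gamma_k$ with $\int\gamma\,dm\geq n-D_\theta(z)-1$.

Any arc $J$ is, up to measure zero, the union of its maximal dyadic subarcs $Q$. There are at most four of these of each length, so $\sum_Q|Q|\log(|J|/|Q|)\leq C|J|$. By \eqref{frostman}, the mean of $\gamma$ over $J$ is at most $n+\theta\log(1/|J|)+C$. The kernel $P_w$ is an average of functions $1_J/|J|$ over concentric arcs $J$, and the corresponding average of $1/|J|$ equals $\max P_w\leq4e^{\lambda(w)}$. Jensen's inequality thus gives
\[
P[\gamma]\leq n+\theta\lambda+C .
\]
Put $\tilde v(w)=P[\gamma](w)-n-(1-|w|^2)^{1-\theta}-C_1$. If $C_1\geq\log4$ is large enough, depending only on $\theta$, then
\[
\Delta\tilde v\geq4\theta(1-\theta)(1-|w|^2)^{-1-\theta}\geq4\theta(1-\theta)e^{2\theta\lambda}\geq4e^{2\tilde v}.
\]
So the formula $v\circ M=\tilde v-\log|M'|$ defines a subsolution $v$. By \eqref{mobius} it satisfies $v\leq P[\gamma\circ M^{-1}]$, and Lemma \ref{comparison} yields
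\[
s(z)\geq v(z)=\int_\T\gamma\,dm-1-C_1\geq n-D_\theta(z)-2-C_1 .
\]
This is the upper bound for $u(z)$.

\subsection{The lower bound}

We apply the maximum principle in a star domain which touches the circle tangentially. Such domains are familiar from the study of zero sets in the Korenblum classes, see \cite{Ko,Se}.

Let $\theta>1$ and write $\theta=(1+2\eta)/(1-\eta)$ with $0<\eta<1$. Let $K$ be a non-empty closed set with $|K\cap\tilde E|=0$ and $\Ent_0(K)<\infty$. Put $d=\dist(\cdot,K)\leq1/2$ and $y=\kappa d^{1+\eta}$, where $\kappa>0$ is small and will depend only on $\eta$. Consider the domain
\[
\Omega=\{r\xi:\xi\in\T,\ 0\leq r<1-y(\xi)\}.
\]
Define two non-negative functions which vanish on $K$, and for $\xi\notin K$ are given by
\[
p(\xi)=\log\frac1{d(\xi)},\qquad q(\xi)=y(\xi)\int_K\frac{dm(\tau)}{|\xi-\tau|^2}.
\]
Integration over each complementary arc gives $\int p\,dm\leq\Ent_0(K)+2$. Since $d(\xi)\leq|\xi-\tau|$ for $\tau\in K$, Fubini's theorem gives $\int q\,dm\leq C\kappa|K|/\eta$.

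Let $w=(1-y(\xi))\xi$, $\xi\notin K$, be a point of $\partial\Omega\cap\D$. Then $\omega_w(K)\leq Cq(\xi)$. The arc $J$ of points within distance $d(\xi)/2$ of $\xi$ has $\omega_w(J)\geq1-C\kappa$. On $J$ we have $q\geq cq(\xi)$ and $p\geq\log\frac{2}{3d(\xi)}$. For small $\kappa$ it follows that
\[
\omega_w(K)\leq C_2P[q](w),\qquad(1+2\eta)P[p](w)\geq(1+\eta)\log\frac2{3d(\xi)},
\]
where $C_2$ is absolute. We also require $\kappa$ to be so small that $C_2\int q\,dm\leq\eta|K|$. Since $\lambda(w)\leq\log(1/y(\xi))$, there is $C_3>0$ depending only on $\eta$ such that the positive harmonic function
\[
V=nP[1_{\T\setminus K}+C_2q]+(1+2\eta)P[p]+C_3
\]
exceeds $\lambda+n+\log4$ on $\partial\Omega\cap\D$. By \eqref{mobius} it exceeds $s_N\circ M$ there.

The function which equals $(s_N\circ M-V)^+$ in $\Omega$ and zero in $\D\setminus\Omega$ is therefore bounded and subharmonic in $\D$. Its radial limits vanish outside $K$, and by \eqref{sN} they vanish almost everywhere on $K$. So the function is zero. Evaluating at the origin and letting $N\to\infty$, we get
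\[
s(z)\leq V(0)\leq n-(1-\eta)n|K|+(1+2\eta)\Ent_0(K)+C_3+6 .
\]
That is, $u(z)\geq(1-\eta)\big(n|K|-\theta\Ent_0(K)\big)-C_3-6$. We take the supremum over $K$ and note that $1-\eta\geq1/\theta$. This completes the proof of Theorem B. \qed

\section{Proof of Theorem C}\label{Csec}

We identify $\T$ with $[0,1]$ with its endpoints joined. Fix $0<\epsilon<1/4$ and let $N_k=2^{4^k}$. For each $k\geq1$, remove from $[0,1]$ the open intervals of length $\epsilon2^{-k}/N_k$ centered at the points $(j+1/2)/N_k$, $0\leq j<N_k$. This standard construction leaves a closed set $G$ with $|G|\geq1-\epsilon$.

Suppose that $\zeta\in G$ is not an endpoint of a complementary arc. Let $J_k$ be the complementary arc containing a nearest interval removed at stage $k$. Then $\dist(\zeta,J_k)\leq1/N_k$, so $|J_k|\to0$. For large $k$ we have $|J_k|\log(1/|J_k|)\geq\epsilon2^k\log2/N_k$. Hence
\begin{equation}\label{shadow}
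\frac{|J_k|}{\delta_k}\log\frac1{|J_k|}\to\infty,\qquad\text{where }\delta_k:=\dist(\zeta,J_k)+|J_k| .
\end{equation}

Divide each complementary arc $J$ of $G$ into $\lceil1/|J|\rceil$ equal arcs $Q$, which we call \textit{cells}. Thus $|J|^2/2\leq|Q|\leq|J|^2$. Given $0<a<1$, divide each cell into a left part $Q^-$ of length $(1-a)|Q|$ and a right part $Q^+$ of length $a|Q|$. Let $E_a$ be the union of $G$ and of the images of $G$ under the increasing affine maps of $[0,1]$ onto the closed arcs $Q^-$. This is a closed set.

\begin{lemma}\label{examplelemma}
Let $\theta>0$, and let $D_\theta$ be formed with respect to $E_a$.
\begin{enumerate}[(a)]
\item If $a>\theta(1-a)$, then $D_\theta$ is radially unbounded at almost every point of $E_a$.
\item If $a+\epsilon<\theta(1-a-\epsilon)$, then $D_\theta$ is radially bounded at almost every point of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
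(a) Whenever a point $\zeta$ and arcs $J_k$ satisfy \eqref{shadow}, put $z_k=(1-\delta_k)\zeta$ and $\nu_k=\log(1/|J_k|)$. For large $k$ we have $|J_k|\leq\delta_k\leq\nu_k|J_k|$, and $P_{z_k}$ is comparable to $1/\delta_k$ on $J_k$. Therefore
\[
\lambda(z_k)=(1+o(1))\nu_k,\qquad\omega_{z_k}(J_k)\nu_k\to\infty .
\]
At almost every point of one of the small copies of $G$, condition \eqref{shadow} holds with arcs $J_k$ disjoint from $E_a$. The choice $K=\overline{J_k}$, for which $\Ent_{z_k}(K)\leq1$, shows that $D_\theta(z_k)\to\infty$.

At almost every point of $G$ itself, \eqref{shadow} holds with complementary arcs $J_k$ of $G$. Let $K$ be the union of the closed right parts of the cells in $J_k$. On each of these cells $P_{z_k}$ varies by a factor $1+O(|J_k|)$, so $\omega_{z_k}(K)=(a+o(1))\omega_{z_k}(J_k)$. All complementary arcs of $K$ but one are left parts $Q^-$. Their harmonic measures are comparable to $|J_k|^2/\delta_k$, so that $\log(1/\omega_{z_k}(Q^-))=(1+o(1))\nu_k$. Consequently
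\[
D_\theta(z_k)\geq\big(a-\theta(1-a)+o(1)\big)\omega_{z_k}(J_k)\nu_k-\theta\to\infty .
\]

(b) By the Borel--Cantelli lemma, almost every $\zeta\in G$ satisfies $\dist(\zeta,J)\geq c|J|$ for all complementary arcs $J$ of $G$, with some $c=c(\zeta)>0$. Fix such a point and let $z=r\zeta$. The constants below may depend on $\zeta$, but not on $r$. For a cell $Q\subset J$ put $\nu_Q=\log(1/|J|)$. On $Q$ the kernel $P_z$ is at most $C/|J|$ and varies by a factor of at most $1+C|J|$. In particular $\omega_z(Q)\leq C|J|$.

Let $K$ be a non-empty closed set with $|K\cap E_a|=0$, and let $\mathcal F$ be the family of cells whose interiors meet $K$. The difference $\lambda(z)-\log P_z(\xi)$ is at most $2\log(|\xi-z|/(1-|z|))$. This is a non-negative function of $\xi$ whose $\omega_z$-integral is $2\log(1+|z|)$. Hence
\begin{equation}\label{gain}
\omega_z(K)\lambda(z)\leq\int_K\log P_z\,d\omega_z+2\leq\sum_{Q\in\mathcal F}\omega_z(Q\cap K)\nu_Q+C .
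\end{equation}
A complementary arc $\ell$ of $K$ overlaps at most two cells in $\mathcal F$. Let $x_1,x_2\geq0$ be the harmonic measures of the overlaps. Since $x\log(e/x)$ increases on $[0,1]$,
\[
\omega_z(\ell)\log\frac e{\omega_z(\ell)}\geq(x_1+x_2)\log\frac e{x_1+x_2}\geq x_1\log\frac1{x_1}+x_2\log\frac1{x_2}.
\]
We sum over $\ell$ and use the bound for $\omega_z(Q)$ to get
\begin{equation}\label{cost}
\Ent_z(K)\geq\sum_{Q\in\mathcal F}\omega_z(Q\setminus K)\nu_Q-C .
\end{equation}
Every cell satisfies $|Q\cap K|\leq(a+\epsilon)|Q|$. By the hypothesis on $\theta$, we thus have $\omega_z(Q\cap K)\leq\theta\,\omega_z(Q\setminus K)$ for all cells outside finitely many arcs $J$, and these arcs do not depend on $r$ or $K$. The exceptional cells contribute a bounded amount to \eqref{gain}. Now \eqref{gain} and \eqref{cost} give $D_\theta(z)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
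Put $a_\pm=1/2\pm2\epsilon$. Part (a) of the lemma applies to $a_+$ with some $\theta>1$, and part (b) applies to $a_-$ with some $\theta<1$. By Theorem B, we have $E_{a_-}\in(S)$ and $E_{a_+}\notin(S)$. Let $h$ be the identity on $G$, and let it map the two parts of each cell for the parameter $a_-$ affinely onto the corresponding parts for $a_+$. Then $h(E_{a_-})=E_{a_+}$, and $h$ is bi-Lipschitz with constant $(1+4\epsilon)/(1-4\epsilon)$. This is less than $\Lambda$ for small $\epsilon$. If $E_{a_-}$ contained a Beurling--Carleson set of positive measure, then so would $E_{a_+}$, contrary to Remark \ref{BCremark}.
\end{proof}

\begin{remark}\label{sharp}
Given $\theta<1$, part (a) of the lemma applies to $a_-$ when $\epsilon$ is small. Given $\theta>1$, part (b) applies to $a_+$ when $\epsilon$ is small. So the necessary condition in Theorem B fails for every $\theta<1$, and the sufficient condition fails for every $\theta>1$.
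\end{remark}

\section{Proof of Corollary D}\label{Dsec}

Put $E=\T\setminus A$. For a Laurent polynomial $q$ we have $q(T)(x,y)=(qx+q'y,\,qy)$. So the weakly continuous functionals, evaluated at $q(T)$, are exactly the expressions
\[
\int_\T(qa+\dot qb)\,dm,\qquad a\in L^1(B),\quad b\in L^1(A).
\]
Since $\mathcal W(T)$ is an algebra, it fails to contain $T^{-1}$ if and only if one of these functionals vanishes on all analytic polynomials but not on all Laurent polynomials.

The functional vanishes at $q=1$ precisely when $a=\dot\psi$ for an absolutely continuous function $\psi$ on $\T$. It then equals $-\int\dot qf\,dm$, where $f=\psi-b$. It vanishes on the analytic polynomials precisely when $f\in H^1$, and on all Laurent polynomials precisely when $f$ is constant. Thus $T^{-1}\notin\mathcal W(T)$ if and only if some non-constant $f\in H^1$ agrees almost everywhere on $E$ with an absolutely continuous $\psi$ which satisfies $\psi'=0$ almost everywhere on $\T\setminus B$.

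If $|\rig(E)\setminus B|>0$, then part (a) of Theorem A and Privalov's theorem rule out such an $f$. Otherwise almost every point of $\T\setminus B$ lies in $\free(E)$. Part (b) with $k=-1$ and $\epsilon=1/2$ then gives a function $f_0$ such that $f(z)=z+f_0(z)$ has the required properties. \qed

\end{document}
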